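\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.75,0.78}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Arbitrary multi-scaling of moments\\ in two-factor stochastic volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all functions $A$ for which a stationary stochastic volatility model can satisfy $\E|X_{t+h}-X_t|^q=h^{A(q)+o(1)}$ as $h\downarrow0$. They are the concave functions that equal $q/2$ for $q\le2$ and then stay at least $1$ until the moments become infinite. Each of them is attained by a volatility that is a smooth function of one fixed two-dimensional diffusion, with pure power laws when $A$ is strictly concave beyond $2$. The same diffusion reproduces, up to a logarithmic factor, the moments of order $q\ge2$ of \emph{any} square integrable martingale with stationary increments, including multifractal random walks. Two factors are necessary: if the volatility is a one-dimensional diffusion, $A$ has at most two slopes.
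\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a martingale with stationary increments, such as a detrended log-price. Its \emph{scaling function} is
\begin{equation}\label{ms}
A(q):=\lim_{h\downarrow0}\frac{\log\E|X_{t+h}-X_t|^q}{\log h},\qquad q>0,
\end{equation}
when the limit exists, with $A(q)=-\infty$ if the moment is infinite. Brownian motion has $A(q)=q/2$. The exponents measured on financial series bend away from this line, a phenomenon known as \emph{multi-scaling of moments} \cite{DiM}.

Multifractal models \cite{MFC,CF,BDM,BM} produce a large family of strictly concave scaling functions by running a Brownian motion on a random clock. The clock is a multiplicative cascade with infinitely many factors, one for each time scale. It is singular, so these models have no spot volatility and are not described by It\^o equations.

Andreoli, Caravenna, Dai Pra and Posta \cite{ACDP} showed that multi-scaling can also occur in a stochastic volatility model $dX_t=\sqrt{V_t}\,dB_t$. Dai Pra and Pigato \cite{DP} began the general study of the question. They gave necessary conditions, and computed $A$ when $V$ is driven by a heavy-tailed subordinator with superlinear mean reversion. In both works the graph of $A$ consists of two segments, and the greater flexibility of multifractal models is pointed out in \cite{ACDP}. Other volatility models show curved exponents over a finite range of lags or in simulations \cite{BPM,LeB,BD}. Two basic questions remain. Which scaling functions can a stochastic volatility model have? Can finitely many Markov factors do what an infinite cascade does?

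This paper answers both. Some elementary constraints on $A$ turn out to be the only ones, and every function that satisfies them is obtained with $V_t=g(Y_t,Z_t)$, where $g$ is smooth and
\[
dY_t=(1-Y_t)\,dt+\sqrt2\,Y_t\,dW^1_t,\qquad
dZ_t=e^{Y_t}(1-Z_t)\,dt+\sqrt{2e^{Y_t}}\,Z_t\,dW^2_t .
\]
These are two GARCH diffusions \cite{Ne}, the first of which sets the speed of the second. Only $g$ depends on $A$. If $A$ is strictly concave beyond $q=2$, the moments are within constant factors of $h^{A(q)}$. More generally, for any square integrable martingale with stationary increments, whether or not it scales, some $g$ reproduces its moments of order $q\ge2$ up to a factor $|\log h|^3$. One factor is not enough, since a one-dimensional diffusion $V$ never gives more than two slopes. We also show that the two-factor model accommodates leverage, and that its exponents can be read from a single trajectory. To our knowledge, no diffusion volatility model was previously known to have a scaling function that is strictly concave on an interval.

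The mechanism is as follows. The factor $Y$ selects a time scale $e^{-Y}$. The scale $h$ is selected with probability of order $|\log h|^{-3}$, a cost that does not affect exponents. While it is selected, $Z$ creates bursts of volatility of duration $h$, whose heights have a law determined by $g$. Faster bursts average out. Thus the model visits in turn the scales that a cascade runs simultaneously.

Several ingredients have precedents. Mixing simple dynamics over a slow parameter is the idea of superstatistics \cite{BC}, which is used in \cite{FPPG} to obtain log-normal exponents from a mixture of Gaussian processes. Deterministic functions and measures with prescribed multifractal exponents were constructed by Jaffard \cite{Ja} and Barral \cite{Ba}. Our approximation of a convex function by a sparse family of tangent lines goes back to Erd\H os and K\H ov\'ari \cite{EK}.

Section 2 contains the necessary conditions and the one-factor theorem. Section 3 states and proves the main result. Section 4 treats leverage and empirical moments.

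\section{Scaling functions of stochastic volatility models}

Let $\mathcal M$ be the class of c\`adl\`ag martingales $N$ with stationary increments, $N_0=0$ and $0<\E N_1^2<\infty$. A \emph{stochastic volatility model} is an element of $\mathcal M$ of the form
\[
X_t=\int_0^t\sqrt{V_s}\,dB_s ,
\]
where $B$ is a Brownian motion in some filtration, $V\ge0$ is progressively measurable, $0<\E V_0<\infty$, and the law of $(V_{t+\cdot},B_{t+\cdot}-B_t)$ does not depend on $t$. We do not assume that $V$ and $B$ are independent.

We write $a_h\asymp b_h$ if the ratio stays between two positive constants for small $h$. The constants $c,C>0$ may depend on the model and on the order of the moment, but never on the scale.

For $N\in\mathcal M$, let $I=[N]$ be the quadratic variation, which has stationary increments. In a stochastic volatility model $I_t=\int_0^tV_s\,ds$. Set
\[
F_p(h):=\E\big[(I_h/h)^p\big].
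\]
The Burkholder--Davis--Gundy (BDG) inequalities give
\begin{equation}\label{bdg}
\E|N_h|^{2p}\asymp h^pF_p(h)
\end{equation}
for $p\ge1$, and for all $p>0$ if $N$ is continuous.

\begin{lemma}\label{lem:scales}
For $N\in\mathcal M$, $p\ge1$ and $0<h'\le h$,
\[
2^{-p}F_p(h)\le F_p(h')\le 2\,(h/h')^{p-1}F_p(h).
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor h/h'\rfloor$. Superadditivity of $x\mapsto x^p$ and Minkowski's inequality give $k\,\E I_{h'}^p\le\E I_h^p\le(k+1)^p\,\E I_{h'}^p$. Now use $k\ge h/(2h')$ and $k+1\le2h/h'$.
\end{proof}

In particular $\bar q:=\sup\{q:\E|N_h|^q<\infty\}\in[2,\infty]$ does not depend on $h$. We say that $N$ \emph{has scaling function} $A$ if \eqref{ms} holds for every $q\ne\bar q$. As in \cite{DP}, the single value $q=\bar q$ is disregarded.

\begin{definition}\label{def:adm}
A function $A$ is \emph{admissible} if, for some $\bar q\in[2,\infty]$,
\begin{enumerate}
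\item[(i)] $A$ is finite and concave on $(0,\bar q)$, and $A=-\infty$ on $(\bar q,\infty)$;
\item[(ii)] $A(q)=q/2$ for $0<q\le2$;
\item[(iii)] $A(q)\ge1$ for $2\le q<\bar q$.
\end{enumerate}
We then set $q^*:=\sup\{q<\bar q:A(q)=q/2\}$.
\end{definition}

It is convenient to use the variables
\[
p=q/2,\qquad p^*=q^*/2,\qquad \bar p=\bar q/2,\qquad \kappa(p):=p-A(2p),
\]
in which \eqref{ms} reads $F_p(h)=h^{-\kappa(p)+o(1)}$. If $A$ is admissible, then $\kappa$ is convex, vanishes on $(0,p^*)$, and satisfies $0\le\kappa(p)\le p-1$ on $[1,\bar p)$. By convexity,
\begin{equation}\label{alt}
\text{either }\kappa(p)=p-1\text{ on all of }(1,\bar p),\quad\text{or }\kappa(p)<p-1\text{ on all of }(1,\bar p).
\end{equation}

The following necessary condition is elementary, and is partly contained in \cite[Section 2]{DP}.

\begin{proposition}\label{prop:nec}
In a stochastic volatility model, $\E|X_h|^{2p}\asymp h^p$ whenever $p>0$ and $\E V_0^p<\infty$. If the model has a scaling function, that function is admissible.
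\end{proposition}

\begin{proof}
By Jensen's inequality, $F_p(h)$ lies between $\E V_0^p$ and $(\E V_0)^p$. This gives the first statement and (ii). Lemma \ref{lem:scales} gives $c\le F_p(h)\le Ch^{1-p}$ for $1\le p<\bar p$ and $h\le1$, hence finiteness and (iii). Concavity follows from H\"older's inequality.
\end{proof}

Some admissible functions cannot be realized by pure power laws.

\begin{proposition}\label{prop:log}
Let a stochastic volatility model have scaling function $A$, and let $q^*<q<\bar q$. Suppose that $A$ is affine on $[2,q]$ and that $\E|X_h|^q=O(h^{A(q)})$. Then $\E|X_h|^{q'}=o(h^{A(q')})$ for every $q'\in(2,q)$.
\end{proposition}

\begin{proof}
The variables $R_h=I_h/h$ are averages of variables distributed as $V_0$, so they are uniformly integrable. Write $r=q'/2=1-\theta+\theta p$ with $0<\theta<1$. Then $\kappa(r)=\theta\kappa(p)>0$. For every $K>0$, H\"older's inequality gives
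\[
F_r(h)\le K^r+\E[R_h;R_h>K]^{1-\theta}F_p(h)^\theta\le K^r+C\,\E[R_h;R_h>K]^{1-\theta}h^{-\kappa(r)}.
\]
Multiply by $h^{\kappa(r)}$, let $h\downarrow0$, and then let $K\to\infty$.
\end{proof}

The next theorem shows that a one-dimensional diffusion cannot go beyond two slopes. Nothing is assumed about its coefficients or its tails.

\begin{theorem}\label{th:one}
Consider a stochastic volatility model in which $V$ is a time-homogeneous strong Markov process with continuous paths on an interval of $[0,\infty)$. If the model has a scaling function $A$, then $A$ is affine on $[q^*,\bar q)$.
\end{theorem}

\begin{proof}
We may assume that $p^*<\bar p$ and that the second alternative in \eqref{alt} holds. Fix $p\in(p^*,\bar p)$ at which $\kappa$ is differentiable, and put
\[
a=A(2p)>1,\qquad b=\kappa'(p)>0,\qquad d=bp-\kappa(p)\ge b .
\]
We shall prove that
\begin{equation}\label{tail}
\E V_0^r<\infty\quad\text{for all }0<r<d/b.
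\end{equation}
By Proposition \ref{prop:nec} and continuity, this gives $\kappa(d/b)=0$. The tangent line $r\mapsto br-d$ then meets the graph of $\kappa$ both at $d/b$ and at $p$. Hence $\kappa$ is affine on $[d/b,p]$ and $d/b=p^*$. Letting $p\uparrow\bar p$ proves the theorem.

Fix a small $\e>0$ and set
\[
\delta=\frac{4p\e}{a-1},\qquad k=\lceil h^{-\delta}\rceil,\qquad \mu=h^{1-b+2\e},\qquad x=\frac{k\mu}{h}.
\]
Divide $[0,h]$ into $k$ equal blocks. Let $E$ be the event $h^{1-b+\e}\le I_h\le h^{1-b-\e}$, and let $E'$ be the event that $I$ increases by at most $\mu$ on each block.

\smallskip\noindent\emph{Step 1: $\P(E\cap E')\ge h^C$ for small $h$.}
For small $\eta>0$,
\[
\E[I_h^p;E^c]\le h^{-\eta(1-b-\e)}\,\E I_h^{p+\eta}+h^{\eta(1-b+\e)}\,\E I_h^{p-\eta}.
\]
Since $A(2p\pm2\eta)=a\pm\eta(1-b)+o(\eta)$, we can fix $\eta$ so that the right side is at most $h^{a+\eta\e/2+o(1)}$. On $E\setminus E'$, $I_h$ is at most $h^{-3\e}$ times the largest increment of $I$ over a block. Therefore
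\[
\E[I_h^p;E\setminus E']\le h^{-3p\e}\,k\,\E I_{h/k}^p=h^{a+p\e+o(1)}.
\]
As $\E I_h^p=h^{a+o(1)}$, we get $\E[I_h^p;E\cap E']=h^{a+o(1)}$. The claim follows from the upper bound for $I_h$ on $E$.

\smallskip\noindent\emph{Step 2: for small $h$, some $v\le x$ has $\P_v(I_h\ge\mu)>1/2$.}
Cut the path into successive cycles. In each cycle, first wait until $V\le x$, and then wait until $I$ has increased by a further $\mu$. On $E'$ every block contains a time at which $V\le x$. So within $[0,h]$ the first waiting period of a cycle is covered by two blocks, and the whole cycle increases $I$ by at most $3\mu$. On $E\cap E'$, at least $j=\lfloor h^{-\e}/3\rfloor$ cycles are therefore completed by time $h$. The strong Markov property gives
\[
\P(E\cap E')\le\Big(\sup_{v\le x}\P_v(I_h\ge\mu)\Big)^{j},
\]
and the claim follows from Step 1.

\smallskip\noindent\emph{Step 3: conclusion.}
If the point $v$ of Step 2 is smaller than $\mu/(2h)$, a path from $v$ with $I_h\ge\mu$ must hit $\mu/(2h)$ before time $h$, and $I\le\mu/2$ at the first such time. So in every case there is $v\in[\mu/(2h),x]$ with $\P_v(I_h\ge\mu/2)>1/2$.

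A path started at $w\ge x$ either stays above $v$ until time $h$, in which case $I_h\ge\mu/2$, or hits $v$ by time $h$. Hence $\P_w(I_{2h}\ge\mu/2)\ge1/2$ for all $w\ge x$, and
\[
\P(V_0\ge x)\le2\,\P(I_{2h}\ge\mu/2)\le2(2/\mu)^p\,\E I_{2h}^p=h^{d-2p\e+o(1)} .
\]
Since $x\le h^{-b-\delta}$ for all small $h$, we obtain $\P(V_0\ge u)\le u^{-(d-2p\e)/(b+\delta)+o(1)}$ as $u\to\infty$. Letting $\e\downarrow0$ gives \eqref{tail}.
\end{proof}

\section{Two-factor diffusion volatility}

We now consider the models
\begin{equation}\label{model}
\begin{split}
dX_t&=\sqrt{V_t}\,dB_t,\qquad X_0=0,\qquad V_t=g(Y_t,Z_t),\\
dY_t&=(1-Y_t)\,dt+\sqrt2\,Y_t\,dW^1_t,\\
dZ_t&=e^{Y_t}(1-Z_t)\,dt+\sqrt{2e^{Y_t}}\,Z_t\,dW^2_t,
\end{split}
\end{equation}
under the following assumptions.
\begin{itemize}
\item[\bf A1] $W^1,W^2,W^3$ are independent Brownian motions, and $B=\rho W^2+\sqrt{1-\rho^2}\,W^3$ with $|\rho|<1$.
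\item[\bf A2] $Y_0$ and $Z_0$ are independent of each other and of the Brownian motions. Both have law $\pi(dz)=z^{-3}e^{-1/z}dz$ on $(0,\infty)$.
\item[\bf A3] $g$ is a \emph{link}: a positive, $\pi\otimes\pi$-integrable $C^\infty$ function on $(0,\infty)^2$ with $\partial_zg>0$.
\end{itemize}
The equation for $Y$ is linear, and so is the equation for $Z$ given $Y$. They have unique global strong solutions, which are positive. We check below that $(Y,Z)$ is stationary, so that \eqref{model} is a stochastic volatility model. By A3, the pair $(Y,V)$ is itself a diffusion with smooth coefficients and nondegenerate noise.

The following is our main result. In both parts the link does not depend on $\rho$.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[\rm(1)] For every admissible $A$ there is a link $g$ such that \eqref{model} has scaling function $A$. Moreover
\begin{equation}\label{pure}
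\E|X_h|^q\asymp h^{A(q)}
\end{equation}
for every $0<q<\bar q$, except possibly when {\rm(a)} $q=q^*>2$, or {\rm(b)} $q>q^*$ and $A$ is affine on $[2,q]$.
\item[\rm(2)] For every $N\in\mathcal M$, with moment threshold $\bar q$, there is a link $g$ such that, for every $2\le q<\bar q$ and all small $h$,
\[
c\,|\log h|^{-3}\,\E|N_h|^q\le\E|X_h|^q\le C\,\E|N_h|^q,
\]
while $\E|X_h|^q=\infty$ for $q>\bar q$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:nec}, this gives the classification.

\begin{corollary}
A function is the scaling function of a stochastic volatility model if and only if it is admissible, and if and only if it is the scaling function of a model \eqref{model}.
\end{corollary}

\begin{remark}
If $A$ is strictly concave on $(2,\bar q)$, as it is for the multifractal random walks of \cite{BM}, neither exception occurs. Exception (b) cannot be removed in any stochastic volatility model, by Proposition \ref{prop:log}. A logarithmic correction at $q^*$ is also present in \cite{ACDP}. Part (2) does not require the limit \eqref{ms} to exist, so it also covers exponents defined by a $\limsup$, as in \cite{DP}.
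\end{remark}

The proof has two ingredients: moment bounds valid for every link, and a choice of link adapted to these bounds. We begin with some properties of the factors.

Let $U$ solve $dU=(1-U)\,dt+\sqrt2\,U\,dW$ with $U_0\sim\pi$, and let $P_t$ be its semigroup. Then $\log U$ is the Langevin diffusion in the convex potential $2u+e^{-u}$. Thus $\pi$ is reversible for $U$. Since log-concave laws satisfy a Poincar\'e inequality \cite{Bo}, there is $\gamma>0$ such that
\begin{equation}\label{gap}
\|P_tf-\pi(f)\|_{L^2(\pi)}\le e^{-\gamma t}\|f\|_{L^2(\pi)},
\end{equation}
where $\pi(f)=\int f\,d\pi$. The process $Y$ is a copy of $U$. Set
\[
\Lambda_t=\int_0^te^{Y_s}ds\ge t,\qquad
\cE_t=\exp\Big(\int_0^t\sqrt{2e^{Y_s}}\,dW^2_s-2\Lambda_t\Big).
\]
Conditioning on $Y$ shows that $\int_0^te^{Y_s/2}dW_s^2=\beta_{\Lambda_t}$, where $\beta$ is a Brownian motion independent of $(Y,Z_0)$. Consequently
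\begin{equation}\label{Z}
Z_t=\cE_t\Big(Z_0+\int_0^t\cE_s^{-1}d\Lambda_s\Big)=U_{\Lambda_t},
\end{equation}
for a stationary copy $U$ independent of $Y$. In particular the Markov process $(Y,Z)$ has law $\pi\otimes\pi$ at all times, so it is stationary.

The first lemma is a Rosenthal-type inequality, which says that fast bursts average out. We prove it by the standard martingale decomposition.

\begin{lemma}\label{lem:ros}
For $p>1$ and every measurable function $(s,z)\mapsto f_s(z)\ge0$,
\[
\E\Big(\int_0^\infty f_s(U_s)\,ds\Big)^p\le C_p\Big[\Big(\int_0^\infty\pi(f_s)\,ds\Big)^p+\int_0^\infty\pi(f_s^p)\,ds\Big].
\]
\end{lemma}

\begin{proof}
For a sequence $f=(f_k)_{k\ge0}$ write $|f|_r=(\sum_k\pi(|f_k|^r))^{1/r}$. It suffices to prove, for $f_k\ge0$, that
\begin{equation}\label{disc}
\Big\|\sum_kf_k(U_k)\Big\|_p\le C_p\,(|f|_1+|f|_p).
\end{equation}
Indeed, the integral equals $\int_0^1\sum_kf_{k+s}(U_{k+s})\,ds$, so the lemma follows from \eqref{disc} by the inequalities of Minkowski and Jensen. By monotone convergence we may assume that the $f_k$ are bounded and that only finitely many are nonzero.

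The operator $P_j-\pi$ has norm at most $2$ on $L^1(\pi)$ and on $L^\infty(\pi)$. By \eqref{gap} and interpolation, its norms on $L^r(\pi)$ are summable over $j\ge0$ for each $1<r<\infty$. Hence $u_k:=\sum_{j\ge0}(P_j-\pi)f_{k+j}$ satisfies $|u|_r\le C_r|f|_r$. Since $u_k-P_1u_{k+1}=f_k-\pi(f_k)$,
\[
S:=\sum_kf_k(U_k)-|f|_1=u_0(U_0)+\sum_{k\ge1}\big[u_k(U_k)-P_1u_k(U_{k-1})\big]
\]
is a sum of martingale differences. Put $v_k=u_k^2+(P_1u_{k+1})^2$. Burkholder's square function inequality \cite{Bu} gives
\[
\E|S|^p\le C\,\E\Big(\sum_kv_k(U_k)\Big)^{p/2},
\]
and we have $\sum_k\pi(v_k^{r/2})\le C_r|f|_r^r$ for every $r>1$.

If $p\le2$, subadditivity of $x\mapsto x^{p/2}$ yields $\E|S|^p\le C|f|_p^p$. If $p>2$ and \eqref{disc} is known for $p/2$, applying it to $v$ yields $\E|S|^p\le C(|f|_2^p+|f|_p^p)$, and $|f|_2\le|f|_1+|f|_p$ by H\"older's inequality. So \eqref{disc} follows by induction on $\lceil\log_2p\rceil$.
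\end{proof}

The second lemma says that a burst at speed $e^m$ lasts for a time $e^{-m}$. For an integer $m\ge1$, let $J_m=[m+\frac13,m+\frac23]$, so that $\pi(J_m)\ge cm^{-3}$. Let $\tau_m$ be the exit time of $Y$ from $(m,m+1)$, and define
\[
G_m=\big\{\tau_m>e^{-m},\ \tfrac12\le\cE_t\le2\text{ for all }t\le e^{-m}\big\}.
\]

\begin{lemma}\label{lem:stay}
For $y\in J_m$ and $t\le1$ we have $\P_y(\tau_m\le t)\le Cm^6t^3$. There is $c_0>0$ such that $\P_{y,z}(G_m)\ge c_0$ for all large $m$, all $y\in J_m$ and all $z>0$. On $G_m$,
\[
Z_0/2\le Z_t\le2Z_0+11\qquad\text{for }t\le e^{-m}.
\]
\end{lemma}

\begin{proof}
Until time $\tau_m$ the coefficients of $Y$ are $O(m)$. By BDG, $\E_y|Y_{t\wedge\tau_m}-y|^6\le Cm^6t^3$, which gives the first bound. On $\{\tau_m>e^{-m}\}$ we have $\Lambda_{e^{-m}}\le e$. By the independence of $\beta$ and $Y$,
\[
\P_{y,z}(G_m)\ge\P_y(\tau_m>e^{-m})\;\P\big(|\sqrt2\beta_s-2s|\le\log2\text{ for all }s\le e\big),
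\]
which gives the second. The last statement follows from \eqref{Z}, since $4e<11$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $g$ be a link, and put $M_p(y)=\int g(y,z)^p\,\pi(dz)$. For $p>1$ and all large integers $m$,
\begin{align}
F_p(e^{-m})&\le C\int\Big[M_1(y)^p+e^{-(p-1)(y-m)^+}M_p(y)\Big]\pi(dy),\label{up}\\
F_p(e^{-m})&\ge c\,m^{-3}\int\min_{y\in[m,m+1]}g(y,z)^p\,\pi(dz).\label{low}
\end{align}
\end{proposition}

\begin{proof}
Let $h=e^{-m}$. Split $I_h=I'+I''$, where $I'$ and $I''$ are the integrals of $V_t$ over the times $t\le h$ with $Y_t\le m$ and with $Y_t>m$, respectively. Jensen's inequality gives
\[
\E(I'/h)^p\le\int_{(0,m]}M_p\,d\pi .
\]
By \eqref{Z} and the change of variable $s=\Lambda_t$, we have $I''=\int_0^{\Lambda_h}f_s(U_s)\,ds$ with $f_{\Lambda_t}(z)=e^{-Y_t}g(Y_t,z)\ind_{\{Y_t>m\}}$. Lemma \ref{lem:ros}, applied conditionally on $Y$, gives
\[
\E[(I'')^p\mid Y]\le C\Big(\int_0^hM_1(Y_t)\,dt\Big)^p+C\int_0^he^{-(p-1)Y_t}M_p(Y_t)\ind_{\{Y_t>m\}}\,dt .
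\]
Take expectations, use Jensen's inequality in the first term, and divide by $h^p$. This proves \eqref{up}.

On $\{Y_0\in J_m\}\cap G_m$ we have $I_h/h\ge\min_{y\in[m,m+1]}g(y,Z_0/2)$. Given $Z_0$, this event has probability at least $cm^{-3}$. The density of $Z_0/2$ is at least one quarter of the density of $\pi$, so \eqref{low} follows.
\end{proof}

These bounds already give a closed-form model with the best known multifractal exponents.

\begin{example}\label{ex:mrw}
Let $0<\lambda<1/\sqrt2$ and
\[
g(y,z)=(1+y)^{-1/2}\exp\Big(4\lambda\sqrt{y\log(1+z)}-2\lambda^2y\Big).
\]
Under $\pi$, the density of $s=\sqrt{\log(1+z)}$ is comparable to $se^{-2s^2}$ on $[1,\infty)$. Completing the square shows that $M_p(y)$ is comparable to $(1+y)^{(1-p)/2}e^{2\lambda^2p(p-1)y}$, uniformly in $y$. Also $g(y,z)\ge c\,g(m,z)$ for $y\in[m,m+1]$. Proposition \ref{prop:two} and Lemma \ref{lem:scales} give
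\[
\E|X_h|^q\asymp h^{\frac q2-\frac{\lambda^2}2q(q-2)}\,|\log h|^{-(q+10)/4},\qquad 2<q<\lambda^{-2}.
\]
For $q>\lambda^{-2}$, the lower bound \eqref{low} grows faster than Lemma \ref{lem:scales} allows for a finite moment, so the moment is infinite. These are the exponents and the moment threshold of the log-normal multifractal random walk \cite{BDM}. Theorem \ref{th:main} provides another link for which the logarithm disappears.
\end{example}

For a general $A$ we use the following version of the tangent-line construction of \cite{EK}. Its constants do not depend on the convex function.

\begin{lemma}\label{lem:lines}
Let $\phi$ be convex on an open interval $D$, and let $\Gamma\subset D$ be a compact interval. There is a finite family $\cL$ of supporting lines of $\phi$ such that $\max_{L\in\cL}L>\phi-1$ on $\Gamma$, and
\[
\sum_{L\in\cL}e^{\theta L(p)}\le\frac4{1-e^{-\theta}}\,e^{\theta\phi(p)}\qquad\text{for all }p\in D,\ \theta>0.
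\]
\end{lemma}

\begin{proof}
For each $r\in\Gamma$ choose a supporting line $L$ at $r$. The set $\{\phi-L<1\}$ is an open interval containing $r$. Extract a minimal finite subcover of $\Gamma$, ordered by left endpoints, and let $\cL$ be the corresponding lines. By minimality, intervals whose indices differ by at least two are disjoint. So $\cL$ splits into two subfamilies, each with pairwise disjoint intervals.

Let $L_1,L_2,\dots$ be one subfamily, with contact points $r_1<r_2<\cdots$. The slopes are nondecreasing, and disjointness gives
\[
L_{i+1}-L_i\ge1\ \text{ on }[r_{i+1},\infty),\qquad L_i-L_{i+1}\ge1\ \text{ on }(-\infty,r_i].
\]
Fix $p\in D$. The values $L_i(p)$ with $r_i\le p$, listed by decreasing $i$, are at most $\phi(p),\phi(p)-1,\phi(p)-2,\dots$. The same holds for those with $r_i>p$, listed by increasing $i$. Summing four geometric series completes the proof.
\end{proof}

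\begin{proof}[Proof of Theorem \ref{th:main}]
Moments of order $q\le2$ are covered by Proposition \ref{prop:nec}. By \eqref{bdg} and Lemma \ref{lem:scales}, it remains to estimate $F_p(e^{-m})$ for $p>1$ and large integers $m$.

\smallskip\noindent\emph{Step 1: the moment threshold.}
Let $g_0(y)=(y/\log(2+y))^{2/\bar p}$, with $g_0=1$ if $\bar p=\infty$. This function is nondecreasing, and it belongs to $L^p(\pi)$ exactly when $p\le\bar p$. All our links will satisfy $g\ge g_0$. We have $Y_t\ge Y_0\exp(\sqrt2W_t^1-2t)$, so $Y\ge Y_0/2$ throughout $[0,1]$ on an event of positive probability independent of $Y_0$. Hence $F_p=\infty$ for $p>\bar p$.

If $\bar p=1$, the link $g_0(y)+z/(1+z)$ proves both parts. From now on $\bar p>1$.

\smallskip\noindent\emph{Step 2: a general construction.}
Suppose we are given continuous convex functions $\phi_n:[1,\bar p)\to[0,\infty)$ with $\phi_n(1)=0$, for $n\ge1$. Choose compact intervals $\Gamma_n$ increasing to $(1,\bar p)$, and let $\cL_n$ be the family given by Lemma \ref{lem:lines} for $\phi_n$ and $\Gamma_n$. By continuity, the upper bound in that lemma also holds at $p=1$.

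Each $L\in\cL_n$ has the form $L(p)=bp-d$ with $0\le b\le d$. Give it a weight $w_L\in\{1,n^3\}$, where the value $n^3$ is \emph{allowed only if} $L(1)\le-\sqrt n$. We suppress the dependence on $n$ from the notation. Define a height and a threshold by
\[
x_L=e^b,\qquad z_L=(e^d/w_L)^{1/2},\qquad\text{so that}\qquad x_L^p\,z_L^{-2}=w_Le^{L(p)}.
\]
For large $n$, every $L\in\cL_n$ has $z_L\ge1$.

Let $\Phi(z)=e^{-1/(z-1)}\ind_{\{z>1\}}$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$, and supported in $(-1,2)$. Set
\begin{equation}\label{link}
g(y,z)=g_0(y)+\frac z{1+z}+\sum_{n\ge1}\psi(y-n)\,g_n(z),\qquad g_n(z)=\sum_{L\in\cL_n}x_L\,\Phi(z/z_L).
\end{equation}
The sum is locally finite, so $g$ is smooth, and $\partial_zg>0$. Since $\pi((z,\infty))\le z^{-2}$, Minkowski's inequality gives
\[
\pi(g_n^p)\le n^3S_n(p),\qquad\text{where}\quad S_n(p):=n^{-3}\Big(\sum_{L\in\cL_n}\big(w_Le^{L(p)}\big)^{1/p}\Big)^p .
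\]
The restriction on the weights implies $w_Le^{L(1)/2}\le C$. Lemma \ref{lem:lines} with $\theta=1/2$ then gives $\sup_n\pi(g_n)<\infty$. Thus $M_1\le g_0+C$, and $g$ is a link.

Fix $1<p<\bar p$. At each $y$, at most three terms of the sum over $n$ in \eqref{link} are nonzero, and $\pi((n-1,n+2))\le Cn^{-3}$. So \eqref{up} gives
\begin{equation}\label{U}
F_p(e^{-m})\le C\Big(1+\sum_{n\ge1}S_n(p)\,e^{-(p-1)(n-m)^+}\Big).
\end{equation}
By Lemma \ref{lem:lines} with $\theta=1/p$,
\begin{equation}\label{S}
S_n(p)\le Ce^{\phi_n(p)},\qquad\text{and}\quad S_n(p)\le Cn^{-3}e^{\phi_n(p)}\ \text{ if all weights equal }1 .
\end{equation}
For large $m$ we have $p\in\Gamma_m$, so there is a line
\begin{equation}\label{good}
L\in\cL_m\quad\text{with}\quad L(p)>\phi_m(p)-1 .
\end{equation}
We have $g\ge\Phi(2)x_L$ on $[m,m+1]\times[2z_L,\infty)$, and $\pi([2z_L,\infty))\ge cz_L^{-2}$. So \eqref{low} gives
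\begin{equation}\label{Lo}
F_p(e^{-m})\ge c\,m^{-3}w_L\,e^{\phi_m(p)}.
\end{equation}

\smallskip\noindent\emph{Step 3: proof of part (2).}
Normalize $\E N_1^2=1$, and write $F^N_p$ for the function $F_p$ associated with $N$. Then $F_1^N=1$, and $\phi_n(p)=\log F_p^N(e^{-n})$ satisfies the assumptions of Step 2. Take all weights equal to $1$. By Lemma \ref{lem:scales},
\[
e^{\phi_n(p)}e^{-(p-1)(n-m)^+}\le2^pe^{\phi_m(p)}\qquad\text{for all }n,m .
\]
Since $\sum_nn^{-3}<\infty$, the bounds \eqref{U}, \eqref{S} and \eqref{Lo} yield
\[
c\,m^{-3}F^N_p(e^{-m})\le F_p(e^{-m})\le CF_p^N(e^{-m}).
\]

\smallskip\noindent\emph{Step 4: the exponents in part (1).}
Take $\phi_n=n\kappa$, and choose $w_L=n^3$ whenever this is allowed. By \eqref{U} and \eqref{S},
\begin{equation}\label{U2}
F_p(e^{-m})\le Ce^{m\kappa(p)}\ \text{ if }\kappa(p)>0,\qquad F_p(e^{-m})\le Cm\ \text{ if }\kappa(p)=0 .
\end{equation}
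Indeed, when $\kappa(p)<p-1$ this follows by summing the first bound in \eqref{S}. When $\kappa(p)=p-1$, \eqref{alt} shows that every line has $L(1)=0$. All weights are then $1$, and the second bound in \eqref{S} applies. Together with \eqref{Lo}, this proves that the model has scaling function $A$.

\smallskip\noindent\emph{Step 5: pure power laws.}
First let $1<p<p^*$, and choose $r\in(p,p^*)$. Every $L\in\cL_n$ is nonpositive on $[1,r]$. If $L(1)\le-\sqrt n$, then $L(p)\le-\frac{r-p}{r-1}\sqrt n$. Hence $w_Le^{L(p)/2}\le C$ for all $n$ and $L$. Lemma \ref{lem:lines} with $\theta=1/(2p)$ gives $S_n(p)\le Cn^{-3}$, so $F_p$ is bounded by \eqref{U}. As $F_p\ge(\E V_0)^p$, \eqref{pure} holds.

Now let $p>p^*$, with $\kappa$ not affine on $[1,p]$. There is $\theta\in(0,1)$ such that $r=1-\theta+\theta p$ satisfies $\kappa(r)<\theta\kappa(p)$. The line in \eqref{good} then satisfies
\[
(1-\theta)L(1)=L(r)-\theta L(p)\le-m\big(\theta\kappa(p)-\kappa(r)\big)+1 .
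\]
So $L(1)\le-\sqrt m$ and $w_L=m^3$ for large $m$. Now \eqref{Lo} matches \eqref{U2}, which proves \eqref{pure}.
\end{proof}

\section{Leverage and empirical moments}

In this section $A$ is admissible, and $g$ is the link constructed for Theorem \ref{th:main}(1).

Skewed versions of the multifractal random walk were constructed in discrete time in \cite{PB}, and with a fractional noise in \cite{BDuM}. In \eqref{model} an ordinary Brownian correlation is enough, and $X$ remains a martingale.

\begin{theorem}\label{th:skew}
Assume that $q^*<3<\bar q$, that $A$ is not affine on $[2,3]$, and that $\rho\ne0$. Then
\[
\rho^{-1}\,\E X_h^3\asymp\E|X_h|^3\asymp h^{A(3)} .
\]
\end{theorem}

\begin{proof}
In view of \eqref{pure}, only the lower bound on $\rho^{-1}\E X_h^3$ is needed. By It\^o's formula $X^3-3XI$ is a local martingale. By BDG and H\"older's inequality, both of its terms are dominated on $[0,h]$ by integrable variables. Thus $\E X_h^3=3\E[X_hI_h]$ and $\E[|X_h|I_h]<\infty$.

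By \eqref{link}, $g$ is a countable sum of smooth nonnegative functions $f$, each with $\partial_zf$ bounded and nonnegative. Condition on $(Y,Z_0)$. Then $Z$ solves a linear equation with deterministic coefficients, and its Malliavin derivative with respect to $W^2$ is
\[
D_sZ_t=\sqrt{2e^{Y_s}}\,Z_s\,\cE_t/\cE_s,\qquad s\le t.
\]
We use the duality formula $\E[H\int u\,dW^2]=\E\int u_sD_sH\,ds$, valid for $H\in\mathbb D^{1,2}$ and adapted square integrable $u$ \cite[Section 1.3]{Nu}, with $H=f(Y_t,Z_t)$ and $u=\sqrt V\ind_{[0,h]}$. The integral against $W^3$ contributes nothing. Removing the conditioning, integrating over $t$ and summing over $f$, we obtain
\[
\E X_h^3=3\rho\int_0^h\!\!\int_0^t\E\Big[\sqrt{2e^{Y_s}V_s}\;Z_s\,\frac{\cE_t}{\cE_s}\,\partial_zg(Y_t,Z_t)\Big]ds\,dt .
\]
The integrand is nonnegative, so it suffices to consider $h=e^{-m}$.

Take $L$ as in \eqref{good} with $p=3/2$. By Step 5 above, $w_L=m^3$ for large $m$. The event $\{Y_0\in J_m,\ 4z_L\le Z_0\le5z_L\}\cap G_m$ has probability at least $cm^{-3}z_L^{-2}$. On it $Z_t/z_L\in[2,21]$ for all $t\le h$. Therefore, for $s\le t\le h$,
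\[
e^{Y_s}\ge1/h,\qquad V_s\ge cx_L,\qquad \cE_t/\cE_s\ge1/4,\qquad Z_s\,\partial_zg(Y_t,Z_t)\ge cx_L .
\]
Hence $\rho^{-1}\E X_h^3\ge c\,h^{3/2}m^{-3}x_L^{3/2}z_L^{-2}=c\,h^{3/2}e^{L(3/2)}\ge c\,h^{A(3)}$.
\end{proof}

In practice $A$ is estimated from one trajectory. Following the mixed asymptotics of \cite{BGHM}, fix $\chi>0$ and observe $X$ with step $h$ over a horizon $h^{-\chi}$. The empirical moments are
\[
\widehat M_q(h)=\frac1{n_h}\sum_{k=0}^{n_h-1}|X_{(k+1)h}-X_{kh}|^q,\qquad n_h=\lceil h^{-1-\chi}\rceil .
\]
For multifractal random walks, Duvernet \cite{Du} proved that they recover $A(q)$ when $q<\bar q$ and
\begin{equation}\label{range}
A(q)-qA'(q+)<1+\chi,
\end{equation}
and that this range is maximal up to its endpoint. The same condition suffices for \eqref{model}.

\begin{theorem}\label{th:emp}
If $\chi>0$, $0<q<\bar q$ and \eqref{range} holds, then almost surely $\log\widehat M_q(h)/\log h\to A(q)$ along $h=e^{-m}$, as the integer $m$ tends to infinity.
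\end{theorem}

\begin{proof}
Markov's inequality and the Borel--Cantelli lemma give $\widehat M_q(h)\le h^{A(q)+o(1)}$ almost surely. We prove the reverse inequality by counting bursts.

Let $p=q/2$. If $p\le1$, set $x=1$ and $H=[1,\infty)$. If $p>1$, take $L(r)=br-d$ as in \eqref{good}, and set $x=x_L$ and $H=[4z_L,\infty)$. In the latter case $b(r-p)\le m(\kappa(r)-\kappa(p))+1$ for every $r\in(p,\bar p)$, so
\[
\limsup_{m\to\infty}d/m\le p\kappa'(p+)-\kappa(p)=A(q)-qA'(q+)<1+\chi .
\]
In both cases, the set $D=J_m\times H$ has stationary probability $\omega=\pi(J_m)\pi(H)$ satisfying, for some $\delta>0$ and large $m$,
\begin{equation}\label{D}
(hx)^p\,\omega\ge h^{A(q)+o(1)},\qquad n_h\,\omega\ge h^{-\delta}.
\end{equation}

Let $\xi_k=(Y_{kh},Z_{kh})$ and $K=\#\{k<n_h:\xi_k\in D\}$, so that $\E K=n_h\omega$. Applying \eqref{gap} first to $U$, conditionally on $Y$, and then to $Y$, we get
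\[
\operatorname{Cov}\big(\ind_D(\xi_0),\ind_D(\xi_k)\big)\le\pi(H)^2\pi(J_m)\,e^{-\gamma kh}+\pi(H)\,\E\big[e^{-\gamma\Lambda_{kh}};Y_0\in J_m\big].
\]
On $\{\tau_m>\sqrt h\}$ we have $\Lambda_{kh}\ge k$ if $kh\le\sqrt h$, and $\Lambda_{kh}\ge\frac12(kh+h^{-1/2})$ otherwise. So $\sum_ke^{-\gamma\Lambda_{kh}}\le C$ on this event. On its complement the sum is at most $C/h$. By Lemma \ref{lem:stay}, the complement has probability at most $Cm^6h^{3/2}$ given $Y_0\in J_m$. It follows that
\begin{equation}\label{var}
\frac{\operatorname{Var}K}{(\E K)^2}\le\frac C{n_hh\,\pi(J_m)}+\frac C{n_h\omega}\le C(m^3h^\chi+h^\delta).
\end{equation}

If $\xi_0\in D$, then $I_h\ge chx$ on $G_m$. Given $(Y_0,Z_0,W^1,W^2)$, the variable $X_h$ is Gaussian with variance $(1-\rho^2)I_h$. Hence, for some $c_1>0$,
\[
\varphi(\xi):=\P_\xi\big(|X_h|\ge c_1\sqrt{hx}\big)\ge c_0/2\qquad\text{for all }\xi\in D .
\]
Let $K'$ count the $k<n_h$ with $\xi_k\in D$ and $|X_{(k+1)h}-X_{kh}|\ge c_1\sqrt{hx}$. Then $K'-\sum_{k<n_h}\ind_D(\xi_k)\varphi(\xi_k)$ is a sum of martingale differences, with variance at most $n_h\omega$. By \eqref{D}, \eqref{var}, Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $K'\ge c_0n_h\omega/4$ for all large $m$. Therefore $\widehat M_q(h)\ge c(hx)^p\omega\ge h^{A(q)+o(1)}$.
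\end{proof}

\begin{remark}
These results concern moments of single increments, and do not assert that \eqref{model} reproduces the joint law of a cascade. Since $V$ is continuous and positive, $X$ is a Brownian motion run on a $C^1$ clock with positive derivative, and its paths have the local regularity of Brownian paths. Thus multi-scaling of the moments of order $q\ge2$, even with strictly concave exponents and pure power laws, does not imply multifractal paths or a singular clock. Among the exponents \eqref{ms}, only those of order $q<2$ can rule out a diffusion volatility.
\end{remark}

\end{document}
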